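\documentclass[fleqn]{article}

\usepackage{amssymb, amsmath, amsfonts, amsthm, hyperref, mathtools}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hh}{\widehat H}
\newcommand{\Cu}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Isotropic melting in nematics at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimizers of the Landau-de Gennes free energy in a ball of $\R^3$ with radial anchoring. For one elastic constant and a quartic potential, Contreras and Lamy showed that minimizers do not vanish at low temperature. We prove that the opposite happens when the twist constant is close to its largest admissible value and the potential contains any positive multiple of the sixth-order biaxiality invariant: at all sufficiently low temperatures, the \textit{melting hedgehog} is the unique minimizer. We also prove that it is minimizing in the whole space, with a stability estimate modulo translations. No symmetry or uniaxiality is imposed on competitors. The proof rests on a rigidity theorem for uniaxial Sobolev maps with vanishing symmetric curl.
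\end{abstract}

\section{Introduction}\label{intro}

In the Landau-de Gennes theory, the local order of a nematic liquid crystal is an element of
\begin{equation*}
\mathcal S=\left\lbrace Q\in\R^{3\times3}\colon Q=Q^{T},\ \tr Q=0\right\rbrace .
\end{equation*}
The state $Q=0$ is {\it isotropic}. A tensor with a repeated eigenvalue is {\it uniaxial}, and all others are {\it biaxial}. Biaxiality is detected by the invariant
\begin{equation}\label{D}
D(Q)=|Q|^6-6(\tr Q^3)^2=2\prod_{i<j}(\lambda_i-\lambda_j)^2,
\end{equation}
where the $\lambda_i$ are the eigenvalues of $Q$. The usual biaxiality parameter is $D(Q)/|Q|^6$.

For a sample occupying $\Omega\subset\R^3$ we consider the free energy
\begin{equation}\label{F}
F_T(Q)=\int_\Omega\left(\frac{L_1}2|\nabla Q|^2+\frac{L_2}2|\dv Q|^2+\frac{L_3}2\partial_kQ_{ij}\partial_jQ_{ik}+f_T(Q)\right)dx,
\end{equation}
with bulk density
\begin{equation}\label{bulk}
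f_T(Q)=\frac{\alpha(T-T_*)}2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4+d\,D(Q).
\end{equation}
Here $L_1,\alpha,b,c>0$, $d\geq0$, and $T$ is the temperature. The last term belongs to the sixth-order Landau expansion \cite{AL}. It has no effect on uniaxial tensors. In particular, for $T<T_*$ the minimum points of $f_T$ are the same as for $d=0$:
\begin{equation*}
s_*\Big(n\otimes n-\frac13I\Big),\quad n\in\Sp,\qquad s_*=\frac{b+\sqrt{b^2-24\alpha(T-T_*)c}}{4c}.
\end{equation*}
Under Dirichlet conditions, $L_2$ and $L_3$ matter only through
\begin{equation*}
\kappa=\frac{L_2+L_3}{L_1}.
\end{equation*}
The elastic density is positive definite when $-L_1<L_3<2L_1$ and $10L_2>-6L_1-L_3$ \cite{LMT}, and on this set $\kappa$ takes every value in $(-\frac32,\infty)$. The ratio of the twist constant to the splay constant is $2/(2+\kappa)$, so it is largest as $\kappa\to-\frac32$.

Two structures have been proposed for the core of a point defect. In the {\it melting hedgehog} \cite{SS}, $Q$ is uniaxial with radial director and vanishes at the center. In {\it biaxial escape} \cite{Ly,PT}, $Q$ stays away from zero and the defect opens into a small ring. For $L_2=L_3=d=0$, Contreras and Lamy \cite{CL} proved that minimizers do not vanish at low temperature. By a lemma of Canevari \cite{Ca}, their cores are then strongly biaxial. See also \cite{HMP,DMP}.

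It has remained unknown whether the first structure is ever the ground state of a point defect. The hedgehog is minimizing in balls small enough for the energy to be convex \cite{Ma,La}. Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ2} proved that in $\R^3$ it is locally stable for $T$ near $T_*$. To our knowledge, its global minimality in $\R^3$ has not been established for any Landau-de Gennes energy. Our main result establishes it for an open set of material constants, and at arbitrarily low temperatures.

\begin{theorem}\label{melting}
There is a universal constant $\kappa_0\in(-\frac32,0)$ with the following property. Assume $-\frac32<\kappa<\kappa_0$ and $d>0$, and let $\Omega$ be a ball centered at the origin. Then there exists $T_0$ (depending on $\Omega,L_1,\alpha,T_*,b,c,d$) such that for $T<T_0$ the problem
\begin{equation*}
\min\left\lbrace F_T(Q)\colon Q\in W^{1,2}(\Omega;\mathcal S),\ Q=s_*\Big(\frac{x\otimes x}{|x|^2}-\frac13I\Big)\text{ on }\partial\Omega\right\rbrace
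\end{equation*}
has exactly one solution. It is the melting hedgehog
\begin{equation*}
Q_T(x)=s_T(|x|)\Big(\frac{x\otimes x}{|x|^2}-\frac13I\Big),\qquad s_T(0)=0,\quad s_T(r)>0\text{ for }r>0 .
\end{equation*}
The same $T_0$ works for every larger ball and every smaller $L_1$.
\end{theorem}

Both conclusions of \cite{CL} therefore fail for these materials: the minimizer vanishes, and it is nowhere biaxial. Since $d>0$ penalizes biaxiality, one expects $|Q_T|/s_*$ to be small somewhere. This alone does not produce a zero, because the origin has codimension five in $\mathcal S$. The zero comes from the symmetry of the minimizer, which is the main content of the theorem.

Theorem~\ref{melting} is deduced from a quantitative form (Theorem~\ref{stability}) of the following statement.

\begin{theorem}\label{entire}
Let $\kappa$ and $d$ be as above, and let $T$ be low enough, depending only on $\alpha,T_*,b,c,d$. Then the entire hedgehog, whose profile increases from $0$ to $s_*$, is the unique minimizer of $F_T$ in every ball of $\R^3$ with respect to its own boundary values.
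\end{theorem}

The proof starts from a limiting problem. As $\kappa\to-\frac32$ and $T\to-\infty$, maps of moderate energy become uniaxial, and they also become traceless Hessians. The resulting class is still infinite-dimensional, and it contains many non-radial maps. We show that each of its elements is radial along a family of nested spheres with moving centers, except possibly inside one ball on whose boundary it vanishes. An exact identity along these spheres then shows that the hedgehog is the only minimizer in the class, up to translations. To return to finite parameters we use a blow-down, which bounds the size of the core, followed by a linearization.

Let us mention some related work. For the Ginzburg-Landau energy, the symmetry of entire minimizers is due to Mironescu \cite{Mi} and to Millot and Pisante \cite{MP}. Their arguments are centered at a zero supplied by the degree, and no such zero is available here. For $d=0$, Gartland and Mkaddem \cite{GM} found by a partly numerical argument that the hedgehog becomes unstable at low temperature, except possibly for elastic constants very close to the limit of positivity. The stabilizing effect of sixth-order terms is studied in \cite{MHLM}. On the side of biaxial escape, Di Fratta, Slastikov and Zarnescu \cite{DSZ} recently gave a computer-assisted proof of axial symmetry for unit-norm minimizers of the Dirichlet energy, with no bulk potential.

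Several ideas are borrowed. Our foliation is a Sobolev counterpart of the description of conformally flat hypersurfaces as envelopes of spheres \cite{DDM}, in the spirit of the developability results of \cite{Pa}. Factoring second variations by the profile and its derivative follows \cite{INSZ2}. The compactness scheme for the stability estimate is that of Bianchi and Egnell \cite{BE}. Passing from the whole space to a ball by comparing the two profiles is an idea from the Ginzburg-Landau papers \cite{CLWY,IN}.

The paper is organized as follows. In Section~\ref{shedge} we rescale the energy, collect properties of the hedgehog and state the stability estimate. In Section~\ref{sspheres} we construct the nested spheres, and in Section~\ref{slimit} we solve the limiting problem. The stability estimate is proved in Section~\ref{sblow}. Section~\ref{sproof} contains the proofs of Theorems~\ref{melting} and~\ref{entire} and some final remarks.

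\section{Properties of the hedgehog}\label{shedge}

\subsection{Rescaling}

Let $\Cu Q$ be the symmetric part of the row-wise curl of $Q$. For $\mathcal S$-valued maps,
\begin{equation*}
|\Cu Q|^2=|\nabla Q|^2-\partial_kQ_{ij}\partial_jQ_{ik}-\tfrac12|\dv Q|^2 .
\end{equation*}
The difference $|\dv Q|^2-\partial_kQ_{ij}\partial_jQ_{ik}$ is a null Lagrangian. So, up to a term fixed by the boundary values, the elastic energy is $\frac L2\int(|\nabla Q|^2+M|\Cu Q|^2)$, where
\begin{equation*}
L=L_1\Big(1+\frac{2\kappa}3\Big),\qquad M=\frac{-2\kappa}{3+2\kappa}.
\end{equation*}
We measure $Q$ in units of $q_*=\sqrt{2/3}\,s_*$ and lengths in units of $\xi=\sqrt{L/c}/q_*$. Up to a positive factor and an additive constant, $F_T$ becomes
\begin{equation}\label{E}
\begin{gathered}
E(Q;\Omega)=\int_\Omega\left(\frac12|\nabla Q|^2+\frac M2|\Cu Q|^2+f_\eps(Q)+KD(Q)\right)dx,\\
f_\eps(Q)=\frac14|Q|^4-\frac{\eps\sqrt6}{3}\tr Q^3-\frac{1-\eps}2|Q|^2+\frac14-\frac\eps6,
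\end{gathered}
\end{equation}
where $\eps=b/(2cs_*)$ and $K=dq_*^2/c$. Thus $M\to\infty$ as $\kappa\to-\frac32$. As $T\to-\infty$ we have $\eps\to0$, $\xi\to0$ and, if $d>0$, $K\to\infty$.

From now on $0\leq\eps\leq\frac1{10}$, $M\geq0$ and $K\geq1$. Constants denoted by $C$ are independent of these parameters.

\subsection{The profile}

Write $x=r\omega$ with $\omega\in\Sp$, and $\Hh(\omega)=\sqrt{3/2}\,(\omega\otimes\omega-\frac13I)$. The entire hedgehog is $H=H_\eps=h(r)\Hh(\omega)$, where
\begin{equation}\label{ode}
h''+\frac2rh'-\frac6{r^2}h+\Lambda(h)h=0,\qquad \Lambda(h)=(1-h)(1-\eps+h),
\end{equation}
with $h(0)=0$ and $h(\infty)=1$. By \cite{INSZ1}, this problem has a unique nonnegative solution, and it satisfies $0<h<1$ and $h'>0$ on $(0,\infty)$. The map $H$ is a smooth solution of $-\Delta H=\Lambda(h)H$, and $h/r^2$ is smooth, even and positive. We write $\Lambda$ for $\Lambda(h(r))$, and set $k=h'/h$.

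\begin{lemma}\label{profile}
We have $0<rk\leq2$ and
\begin{gather}
\int_0^r\rho^2\Lambda\,d\rho\leq6r,\qquad 1-h\leq\frac{20}{r^2},\label{p1}\\
h'+\Lambda+|\nabla H|^2+|\nabla^2H|\leq\frac C{1+r^2},\label{p2}\\
\int_{\R^3}|\nabla H(\cdot+z)-\nabla H|^2\leq\frac{C|z|^2}{1+|z|}\qquad(z\in\R^3).\label{p3}
\end{gather}
Moreover $r^2\Lambda\to6$ as $r\to\infty$, uniformly in $\eps$, and $H_\eps\to H_0$ in $C^1_{\rm loc}$ as $\eps\to0$. Finally,
\begin{equation}\label{p4}
r^2k'\leq3\qquad\text{if }\eps=0.
\end{equation}
\end{lemma}

\begin{proof}
The function $u=h/r^2$ solves $(r^6u')'=-r^6\Lambda u$. It is therefore decreasing, which means $rk\leq2$. Equation \eqref{ode} also reads
\begin{equation}\label{riccati}
(r^2k)'=6-r^2\Lambda-r^2k^2 .
\end{equation}
Integrating gives the first bound in \eqref{p1}. The second follows from it, since $\Lambda\geq\frac9{10}(1-h)$ and $h$ increases. Hence $1-h$ and $h''+2h'/r$ are $O(r^{-2})$, and by interpolation on unit intervals so are $h'$ and $h''$. With local elliptic estimates this gives \eqref{p2}. The integral in \eqref{p3} is then at most $|z|^2\|\nabla^2H\|_2^2$. It is also at most $C|z|$, as one sees by splitting at $r=2|z|$.

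Let $r_j\to\infty$ and $\eps_j\to\eps$. A subsequence of $r_j^2(1-h_{\eps_j}(r_j+\cdot))$ converges locally to a bounded solution of $u''=(2-\eps)u-6$ on $\R$, that is, to $6/(2-\eps)$. Hence $r^2\Lambda\to6$ uniformly. The convergence $H_\eps\to H_0$ follows from \eqref{p1}, \eqref{p2} and uniqueness.

Now let $\eps=0$ and $m=rk$. By \eqref{riccati},
\begin{equation*}
rm'=6-m-m^2-r^2\Lambda,\qquad r^2k'=6-2m-m^2-r^2\Lambda .
\end{equation*}
Near the origin $m=2-r^2/7+O(r^4)$. At a first point where $m=2-r^2/6$ with $0<r^2<6$, we would have $rm'\geq-r^2/6-r^4/36>-r^2/3$, which is impossible. So $m\geq1$ for $r^2\leq6$, and \eqref{p4} holds there.

Next let $h_+=r/\sqrt{r^2+6}$ and $\mu=1-h_+^2$. The left side of \eqref{ode} at $h_+$ equals $r^{-2}h_+\mu(3\mu-7)\leq0$. The ratio $h/h_+$ tends to $0$ at the origin and to $1$ at infinity, and at an interior maximum the equations give $h^2\leq h_+^2$. Thus $h\leq h_+$ everywhere. For $r^2\geq6$ this gives $r^2\Lambda\geq3$, and \eqref{p4} follows.
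\end{proof}

An integration by parts using \eqref{riccati} gives, for compactly supported $V\in W^{1,2}$,
\begin{equation}\label{ground}
\int|\nabla V|^2-\Lambda|V|^2=\int|\partial_rV-kV|^2+\frac{|\nabla_\omega V|^2-6|V|^2}{r^2}.
\end{equation}

\subsection{Renormalized energy}

Let $\mathcal X=\lbrace V\in L^6(\R^3;\mathcal S)\colon\nabla V\in L^2\rbrace$. For $V\in\mathcal X$ and $\rho>0$ we have the standard inequalities
\begin{equation}\label{hardy}
\int_{r>\rho}\frac{|V|^2}{r^2}\leq4\int_{r>\rho}|\partial_rV|^2,\qquad\int_{\Sp}|V(\rho\omega)|^2d\omega\leq\frac{\|\nabla V\|_2^2}\rho .
\end{equation}
If $S$ is a sphere or a flat disk of radius $\rho$, and $S^+$ is its $\rho/4$-neighborhood, the trace inequality gives
\begin{equation}\label{trace}
\int_S|V|^2\leq C\rho\left(\|\nabla V\|^2_{L^2(S^+)}+\|V\|^2_{L^6(S^+)}\right).
\end{equation}

Let $Q=H+V$. We have $\Cu H=0$ and $D(H)=0$. So the energy densities of $Q$ and $H$ differ by $\dv(V:\nabla H)+i(V)$, where
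\begin{equation}\label{i}
\begin{gathered}
i(V)=\frac12|\nabla V|^2-\frac\Lambda2|V|^2+\frac M2|\Cu V|^2+N(Q,h)+KD(Q),\\
N(Q,h)=\frac14(|Q|^2-h^2)^2+\frac\eps6\left(3h|Q|^2-h^3-2\sqrt6\tr Q^3\right).
\end{gathered}
\end{equation}
Since $\sqrt6\tr Q^3\leq|Q|^3$, the last term of $N$ is at least $-\frac\eps3(|Q|-h)^2(|Q|+h)$. Since $h\geq\frac12$ outside $B_7$, it follows that
\begin{equation}\label{N}
N(Q,h)\geq\frac{1-3\eps}4(|Q|^2-h^2)^2-\eps|V|^2\mathbf 1_{B_7}.
\end{equation}
We may therefore define
\begin{equation*}
I(Q)=\int_{\R^3}i(V)\,dx\in(-\infty,+\infty]\qquad\text{for }Q=H+V\in H+\mathcal X .
\end{equation*}

\begin{lemma}\label{renorm}
Let $Q\in H+\mathcal X$, $R_j\to\infty$ and $|z_j|^2=o(R_j)$. Then
\begin{equation*}
E(Q;B(z_j,R_j))-E(H;B_{R_j})\longrightarrow I(Q).
\end{equation*}
In particular $I(Q(\cdot+z))=I(Q)$ for all $z\in\R^3$.
\end{lemma}

\begin{proof}
The balls $B^j=B(z_j,R_j)$ exhaust $\R^3$, so $\int_{B^j}i(V)\to I(Q)$. On $\partial B^j$ we have $|\partial_\nu H|\leq C(1+|z_j|)R_j^{-2}$ by \eqref{p2}, and $\int_{\partial B^j}|V|=o(R_j^{3/2})$ by \eqref{trace}. Hence the boundary term tends to $0$. The energy density of $H$ is $3r^{-2}+O(r^{-4})$, so
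\begin{equation*}
E(H;B^j)-E(H;B_{R_j})=O\big((1+|z_j|^2)/R_j\big)\to0 .
\end{equation*}
For the last claim, note that $Q(\cdot+z)\in H+\mathcal X$ by \eqref{p3}, and take $z_j=z$.
\end{proof}

The next three sections are devoted to the following estimate.

\begin{theorem}\label{stability}
There exist $\eps_0,M_0,K_0,c_0>0$ such that, if $\eps\leq\eps_0$, $M\geq M_0$ and $K\geq K_0$, then
\begin{equation*}
I(Q)\geq c_0\inf_{z\in\R^3}\int_{\R^3}|\nabla Q(\cdot+z)-\nabla H|^2\qquad\text{for all }Q\in H+\mathcal X .
\end{equation*}
\end{theorem}

\section{Foliating by spheres}\label{sspheres}

In this section and the next, $\eps=0$. We study the class
\begin{equation*}
\mathcal U=\left\lbrace Q\in H+\mathcal X\colon\Cu Q=0,\ D(Q)=0\text{ a.e.}\right\rbrace .
\end{equation*}
Let $A^\circ$ denote the traceless part of a matrix $A$. The kernel of the symbol of $\Cu$ at a frequency $\zeta\neq0$ is spanned by $(\zeta\otimes\zeta)^\circ$. By the Fourier transform,
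\begin{equation}\label{hessian}
V\in\mathcal X,\ \Cu V=0\quad\Longrightarrow\quad V=\sqrt{3/2}\,(\nabla^2\varphi)^\circ,\quad\nabla^2\varphi\in L^6,\ \nabla^3\varphi\in L^2 .
\end{equation}
Also $H=\sqrt{3/2}\,(\nabla^2\psi_H)^\circ$, where
\begin{equation*}
\nabla\psi_H=\lambda_H(r)x,\qquad\lambda_H'=h/r,\qquad\nabla^2\psi_H=\lambda_HI+h\,\omega\otimes\omega .
\end{equation*}

Fix $Q=H+V\in\mathcal U$ and let $\psi=\psi_H+\varphi\in W^{3,2}_{\rm loc}\subset C^1$. Since $Q$ is uniaxial,
\begin{equation*}
A:=\nabla^2\psi=\lambda I+B,\qquad B=s\,n\otimes n,\qquad Q=s\Hh(n).
\end{equation*}
Here $\lambda$ is the middle eigenvalue of $A$, so $\lambda$ and $B$ belong to $W^{1,2}_{\rm loc}$. The symmetry of $\nabla^3\psi$ gives
\begin{equation}\label{codazzi}
\partial_kB_{ij}-\partial_jB_{ik}=\delta_{ik}\partial_j\lambda-\delta_{ij}\partial_k\lambda .
\end{equation}
Almost everywhere on $\lbrace s=0\rbrace$ we have $\nabla B=0$, hence $\nabla\lambda=0$. At almost every other point choose axes with $n=e_3$. Differentiating $\operatorname{cof}B=0$ shows that $\nabla B_{ij}=0$ for $i,j\leq2$. Taking $i=j$ in \eqref{codazzi}, we get
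\begin{equation}\label{rel}
\nabla\lambda\parallel n,\qquad n\cdot(\partial_\tau B)n=\tau\cdot(\partial_nB)n\quad\text{for }\tau\perp n .
\end{equation}

\begin{lemma}\label{leaves}
There is a family of spheres and planes, called leaves, such that:
\begin{enumerate}
\item[(a)] two distinct leaves have at most one common point;
\item[(b)] for each leaf $S$ there is $\lambda_S\in\R$ such that $\nabla\psi-\lambda_Sx$ is constant on $S$;
\item[(c)] almost every $x\in\lbrace s\neq0\rbrace$ lies on a leaf $S$ which has normal $n(x)$ at $x$ and satisfies $\lambda_S=\lambda(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=(l,Y,Z)\in\R\times\R^3\times\R$ let $P_p(x)=\frac l2|x|^2+Y\cdot x+Z$. Define
\begin{equation*}
\Phi=\Big(\lambda,\ \nabla\psi-\lambda x,\ \psi-x\cdot\nabla\psi+\frac\lambda2|x|^2\Big)\in W^{1,2}_{\rm loc}(\R^3;\R^5).
\end{equation*}
Then $P_{\Phi(x)}$ agrees with $\psi$ to first order at $x$. The gradients of the three components of $\Phi$ are
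\begin{equation*}
\nabla\lambda,\qquad B-x\otimes\nabla\lambda,\qquad -Bx+\tfrac12|x|^2\nabla\lambda .
\end{equation*}
By \eqref{rel}, $\nabla\Phi=\Phi'\otimes n$ with $\Phi'\neq0$ a.e. on $\lbrace s\neq0\rbrace$, and $\nabla\Phi=0$ a.e. elsewhere.

By Fubini's theorem we can fix $\eta\in\R^5$ and $e\in\Sp$ such that $\eta\cdot\Phi'\neq0$ and $e\cdot n\neq0$ a.e. on $\lbrace s\neq0\rbrace$. Set $\Theta=\eta\cdot\Phi$ and $w=\Phi'/(\eta\cdot\Phi')$. On that set,
\begin{equation}\label{w}
\begin{gathered}
\nabla\Phi=w\otimes\nabla\Theta,\qquad\eta\cdot w=1,\\
P_{w(x)}(x)=0,\qquad(\nabla P_{w(x)})(x)\otimes\nabla\Theta(x)=B(x).
\end{gathered}
\end{equation}
We use Borel representatives, with $\Phi$ absolutely continuous on almost every line parallel to $e$. Let $G$ be a Borel set of full measure in $\lbrace s\neq0\rbrace$ on which all these relations hold and $\partial_e\Phi$ exists classically.

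Let $\Sigma_t$ be the reduced boundary of $\lbrace\Theta>t\rbrace$. By the coarea formula, for a.e. $t$ it has locally finite area, it lies in $G\cap\lbrace\Theta=t\rbrace$ up to an $\mathcal H^2$-null set, and its normal is $\nu=\nabla\Theta/|\nabla\Theta|$.

\smallskip
{\it Step 1: $\Phi$ takes countably many values on $\Sigma_t$.} If $\chi$ is bounded and $C^1$ with bounded gradient, \eqref{w} shows that $\chi(\Phi)\nabla\Theta$ is curl-free. Apply this to products $\chi(\Phi)g(\Theta)$, and use the coarea formula with a countable dense set of test functions. We find that for a.e. $t$ the measure
\begin{equation}\label{cycle}
\chi(\Phi)\,\nu\,\mathcal H^2|_{\Sigma_t}
\end{equation}
is curl-free for every bounded continuous $\chi$. By dominated convergence, the same holds when $\chi$ is the indicator function of a point.

Thus \eqref{cycle} is the gradient of some $u\in BV_{\rm loc}$. It is a pure jump measure, carried by a set of locally finite area. By \cite[Theorem~4.23]{AFP}, a bounded $BV$ function with this property is constant on the pieces of a Caccioppoli partition. We apply this to $\arctan u$ on balls. It follows that the jumps $\pm\chi(\Phi)$ of $u$ take countably many values, up to a null set. Taking for $\chi$ the arctangent of each coordinate proves the claim.

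\smallskip
{\it Step 2: on $\Sigma_t$, $w$ is determined by $\Phi$.} Call $(x,x')\in G^2$ a bad pair if $\Phi(x)=\Phi(x')$ and $w(x)\neq w(x')$. For such a pair, $\partial_e\Phi(x)$ and $\partial_e\Phi(x')$ are linearly independent. So $\Phi(x+\tau e)\neq\Phi(x'+\tau'e)$ for small $(\tau,\tau')\neq0$. Hence any two lines $\ell,\ell'$ parallel to $e$ carry at most countably many bad pairs.

The set of triples $(\ell,\ell',\Theta(x))$ arising from bad pairs is analytic, hence measurable, and it is null by Fubini's theorem. So for a.e. $t$, the bad pairs in $\Sigma_t^2$ project along $e$ onto a null subset of $e^\perp\times e^\perp$. Since $e\cdot\nu\neq0$, the area formula shows that they form an $\mathcal H^2\otimes\mathcal H^2$-null set.

\smallskip
{\it Step 3: conclusion.} For a.e. $t$, $\Sigma_t$ is thus, up to a null set, a countable union of pieces $\Sigma_t\cap\lbrace\Phi=p\rbrace$ of positive area, on each of which $w$ is constant. By \eqref{w} such a piece lies in $S=\lbrace P_w=0\rbrace$, which is a sphere or a plane with normal $n$. For $\chi=\mathbf 1_{\lbrace p\rbrace}$, the function $u$ is constant on each side of $S$. Its jump is therefore constant along $S$, and the piece fills $S$ up to a null set.

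These surfaces $S$ are the leaves. By continuity $\psi-P_p$ vanishes to first order on all of $S$, which gives (b). If two leaves share two points, then $P_p-P_{p'}$ vanishes to first order at both. This forces $p=p'$, so $t=t'$ and the leaves coincide. Finally, (c) follows from the coarea formula.
\end{proof}

If a surface $S$ satisfies (b), then the trace of $A$ satisfies $A\tau=\lambda_S\tau$ for tangent vectors $\tau$. Hence
\begin{equation}\label{radial}
A=\lambda_SI+s\,\nu\otimes\nu\quad\text{and}\quad Q=s\Hh(\nu)\qquad\text{on }S .
\end{equation}
Also, suppose a line with direction $e$ meets $S$ at $x\neq x'$. If $\nabla\psi$ is absolutely continuous on $[x,x']$ with derivative $Ae$, then
\begin{equation}\label{chord}
\frac1{|x-x'|}\int_{[x,x']}e\cdot Ae=\lambda_S .
\end{equation}

\begin{proposition}\label{foliation}
Let $Q\in\mathcal U$. There exist $r_0\geq0$ and a $1$-Lipschitz map $z\colon[r_0,\infty)\to\R^3$ with $|z(r)|^2=o(r)$, such that every sphere $S(r)=\partial B(z(r),r)$ satisfies (b). If $r_0>0$, the trace of $Q$ on $S(r_0)$ vanishes.
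\end{proposition}

\begin{proof}
{\it Step 1: large leaves.} For all $s\in\R$ and $\nu\in\Sp$,
\begin{equation}\label{angle}
|s\Hh(\nu)-h\Hh(\omega)|^2\geq\tfrac34h^2|\nu\times\omega|^2 .
\end{equation}
If a plane satisfied (b), the integral of $|V|^2$ over its disks of radius $\rho$ would grow like $\rho^2$. This contradicts \eqref{trace}, so all leaves are spheres.

Let $\mathcal L$ be the closure of the set of leaves among spheres of positive radius. Its elements satisfy (b). By (a), the open balls they bound are pairwise nested or disjoint. If $S=\partial B(z,\rho)\in\mathcal L$, then $\nu\times\omega=\nu\times z/|x|$ on $S$. So \eqref{angle} gives
\begin{equation*}
\frac{\rho^2|z|^2}{(\rho+|z|)^2}\leq C+C\int_S|V|^2 .
\end{equation*}
By \eqref{trace}, $|z|^2=O(\rho)$ as $\rho\to\infty$. Then $S^+$ moves off to infinity, and \eqref{trace} improves this to $|z|^2=o(\rho)$. Thus all large elements of $\mathcal L$ enclose the origin and are nested. By \eqref{trace} again, $Q$ does not vanish identically on any of them.

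\smallskip
{\it Step 2: large leaves exist.} On almost every ray $\R_+e$, the Hessian $\nabla^2\varphi$ is continuous and tends to $0$, and almost every point with $s\neq0$ is as in (c). Along such a ray, $A=\lambda_HI+e\otimes e+o(1)$. So distant points of the ray lie on leaves transversal to it. If the radii of these leaves stayed bounded, the two sides of \eqref{chord} would differ by $1+o(1)$, which is absurd.

\smallskip
{\it Step 3: gaps.} Let $\mathcal C\subset\mathcal L$ be a maximal nested family containing all large spheres. It is closed. We write its elements as $S(r)=\partial B(z(r),r)$, where $r$ ranges over an unbounded closed subset $\mathcal R$ of $(0,\infty)$. Nestedness means that $z$ is $1$-Lipschitz. We claim:
\begin{equation}\label{gap}
r\in\mathcal R,\quad(r-\delta,r)\cap\mathcal R=\emptyset\text{ for some }\delta>0\quad\Longrightarrow\quad Q=0\text{ on }S(r).
\end{equation}

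For a.e. $x_0\in S(r)$, $A$ is continuous on the inward normal segment at $x_0$ and attains its trace \eqref{radial} there. Also, almost every point of the segment with $s\neq0$ is as in (c). Suppose $s(x_0)\neq0$. Then there are points $x_j\to x_0$ of the segment lying on leaves $S_j$ transversal to it. These leaves lie inside $S(r)$ and differ from it. The lengths of the corresponding chords are bounded below, since otherwise \eqref{chord} would give $s(x_0)=0$. So a subsequence of $S_j$ converges to a sphere $S'\in\mathcal L$ through $x_0$.

Suppose $S'=S(r)$. For large $j$, the radius of $S_j$ lies in $(r-\delta,r)$. Its ball meets, and hence contains, that of the largest element of $\mathcal C$ below $S(r)$, if there is one. By maximality $S_j\in\mathcal C$, a contradiction. So $S'$ is a smaller sphere, tangent to $S(r)$ at $x_0$. Spheres obtained from different points $x_0$ cannot be nested, so they bound disjoint balls. There are thus only countably many such points, and \eqref{gap} follows.

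Let $r_0=\inf\lbrace\rho>0\colon(\rho,\infty)\subset\mathcal R\rbrace$. It is finite by \eqref{gap} and Step~1. If $r_0>0$, it is either a radius as in \eqref{gap} or a limit of such radii. The trace of $Q$ depends continuously on the sphere, so it vanishes on $S(r_0)$.
\end{proof}

\section{The limiting problem}\label{slimit}

\begin{proposition}\label{limit}
Let $\eps=0$ and $Q\in\mathcal U$.
\begin{enumerate}
\item[(i)] $I(Q)\geq0$, with equality only if $Q$ is a translate of $H$.
\item[(ii)] If $|Q|=1$ a.e., then $Q$ is a translate of $\Hh(x/|x|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: moving coordinates.} In this proof $(r,\omega)$ are the coordinates $x=z(r)+r\omega$, $r>r_0$, given by Proposition~\ref{foliation}. The functions $h,k,\Lambda$ are evaluated at $r$. Set
\begin{equation*}
v=z'(r),\qquad v^\top=v-(v\cdot\omega)\omega,\qquad J=1+v\cdot\omega .
\end{equation*}
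The spheres cover the exterior of $B(z(r_0),r_0)$, and only countably many points lie on two of them. Hence $dx=r^2J\,dr\,d\omega$, with $J>0$ a.e.

By \eqref{radial}, $q(r,\omega):=Q(z(r)+r\omega)=s(r,\omega)\Hh(\omega)$. Since $|v|\leq1$, we have $|v+\omega|^2\leq2J$ and $|v^\top|^2\leq2J$. Approximating $Q$ by smooth maps, we deduce that $\partial_rq$, $v^\top\cdot\nabla_\omega q$ and $\sqrt J\,\nabla_\omega q$ belong to $L^2_{\rm loc}(dr\,d\omega)$ and obey the chain rule. The same approximation gives, for a.e. $r$,
\begin{equation}\label{parts}
\int_{\Sp}(J-1)s^2=\int_{\Sp}s\,v^\top\cdot\nabla_\omega s,
\end{equation}
because $v^\top$ has divergence $-2v\cdot\omega$ on the sphere.

The derivative normal to $S(r)$ is $J^{-1}(\partial_r-r^{-1}v^\top\cdot\nabla_\omega)$. Applied to $s$ and to $\omega$, it gives respectively
\begin{equation*}
y=\frac1J\Big(\partial_rs-\frac1rv^\top\cdot\nabla_\omega s\Big),\qquad\gamma=-\frac{v^\top}{rJ}.
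\end{equation*}
The second relation in \eqref{rel} becomes
\begin{equation}\label{bend}
\nabla_\omega s=rs\gamma .
\end{equation}
Using this, and then \eqref{parts}, we obtain
\begin{equation}\label{grad}
\begin{gathered}
|\nabla Q|^2=y^2+\frac{6s^2}{r^2}+4s^2|\gamma|^2,\\
\int_{\Sp}(J-1)s^2=-r^2\int_{\Sp}Js^2|\gamma|^2 .
\end{gathered}
\end{equation}

\smallskip
{\it Step 2: an identity.} Let $\sigma(r)=r^2k\int_{\Sp}s^2$. By \eqref{parts},
\begin{equation*}
2r^2k\int_{\Sp}Jsy=\sigma'-r^2k'\int_{\Sp}s^2-2rk\int_{\Sp}Js^2 .
\end{equation*}
Write $y^2=(y-ks)^2+2ksy-k^2s^2$ and use \eqref{riccati}. This gives
\begin{equation*}
\int_{\Sp}r^2J\Big(y^2+\frac{6s^2}{r^2}-\Lambda s^2\Big)=\sigma'+\int_{\Sp}r^2J(y-ks)^2+r^2k'\int_{\Sp}(J-1)s^2 .
\end{equation*}
For the potential we have $\Lambda=1-h^2$ and
\begin{equation*}
\frac14(1-s^2)^2=\frac14(s^2-h^2)^2-\frac\Lambda2s^2+\Big(\frac\Lambda2-\frac{\Lambda^2}4\Big).
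\end{equation*}
Let $\Gamma(\rho)=4\pi\int_0^\rho r^2(\frac\Lambda2-\frac{\Lambda^2}4)\,dr$, and note that $\int_{\Sp}J=4\pi$. Combining these identities with \eqref{grad}, we find for $r_0<\rho<R$
\begin{equation}\label{identity}
E\big(Q;B(z(R),R)\setminus B(z(\rho),\rho)\big)=\Big[\frac\sigma2+\Gamma\Big]_\rho^R+\int_\rho^R\!\!\int_{\Sp}r^2J\,\Pi,
\end{equation}
where
\begin{equation*}
\Pi=\frac12(y-ks)^2+\frac12(4-r^2k')s^2|\gamma|^2+\frac14(s^2-h^2)^2 .
\end{equation*}
By \eqref{p4}, all three terms of $\Pi$ are nonnegative.

For $Q=H$ the identity reads $E(H;B_R)=2\pi R^2kh^2+\Gamma(R)$. Now $R^2k(R)$ is bounded, and $\int_{\Sp}s^2\to4\pi$ by \eqref{trace}. Lemma~\ref{renorm} therefore yields
\begin{equation}\label{identity2}
I(Q)=E\big(Q;B(z(\rho),\rho)\big)-\frac{\sigma(\rho)}2-\Gamma(\rho)+\int_\rho^\infty\!\!\int_{\Sp}r^2J\,\Pi .
\end{equation}

\smallskip
{\it Step 3: the inner ball.} Let $\rho\downarrow r_0$. If $r_0=0$, then $\sigma(\rho)\leq2\rho^{-1}\int_{S(\rho)}|Q|^2\to0$, since $Q\in W^{1,2}_{\rm loc}$. So the first three terms in \eqref{identity2} tend to $0$.

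If $r_0>0$, then $Q$ vanishes on the boundary of $B^0=B(z(r_0),r_0)$, so again $\sigma(\rho)\to0$. By (b) and the divergence theorem, $\int_{B^0}A$ is a multiple of $I$. Thus $\int_{B^0}Q=0$, and
\begin{equation*}
\int_{B^0}|\nabla Q|^2\geq\frac{20}{r_0^2}\int_{B^0}|Q|^2 .
\end{equation*}
Indeed, split a zero-mean function in $W^{1,2}_0(B_1)$ into its radial and non-radial parts. Their Rayleigh quotients are at least the squares of the first positive zeros of the Bessel functions $J_{5/2}$ and $J_{3/2}$, namely $5.76\ldots$ and $4.49\ldots$

Let $\bar\Lambda$ be the mean of $\Lambda(h(|x|))$ over $B_{r_0}$. By \eqref{p1}, $\bar\Lambda\leq18/r_0^2$. Therefore
\begin{align*}
E(Q;B^0)&\geq\int_{B^0}\Big(\frac12|\nabla Q|^2+\frac{\bar\Lambda}2(1-|Q|^2)-\frac{\bar\Lambda^2}4\Big)\\
&\geq|B^0|\Big(\frac{\bar\Lambda}2-\frac{\bar\Lambda^2}4\Big)\geq\Gamma(r_0),
\end{align*}
the last step being Jensen's inequality. In both cases we conclude that
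\begin{equation*}
I(Q)\geq\int_{r_0}^\infty\!\!\int_{\Sp}r^2J\,\Pi\geq0 .
\end{equation*}

\smallskip
{\it Step 4: rigidity.} If $I(Q)=0$, then $s^2=h^2$. In the situation of (ii), $s^2=1$. Either way $r_0=0$ and $\nabla_\omega s=0$. By \eqref{bend}, $v=0$, so the spheres are concentric. The sign of $s$ is constant by continuity in $r$, and it is positive because $Q-H\in L^6$.
\end{proof}

We also need the linearized version of (i). At $x=r\omega$ we split a tensor $V\in\mathcal S$ orthogonally as
\begin{equation*}
V=(V:\Hh)\Hh+V^{\rm t}+V^{\rm b},\qquad V^{\rm t}=\omega\otimes\tau+\tau\otimes\omega,\quad\tau\perp\omega,\qquad V^{\rm b}\omega=0 .
\end{equation*}
The part $V^{\rm t}$ tilts the director, and $V^{\rm b}$ is the biaxial part.

\begin{lemma}\label{linear}
Let $\eps=0$, and let $U\in\mathcal X$ satisfy $\Cu U=0$, $U^{\rm b}=0$ and
\begin{equation*}
\mathcal Q(U):=\int_{\R^3}|\nabla U|^2-\Lambda|U|^2+2(H:U)^2\leq0 .
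\end{equation*}
Then $U$ is a linear combination of $\partial_1H,\partial_2H,\partial_3H$.
\end{lemma}

\begin{proof}
Take $\varphi$ as in \eqref{hessian}. The condition $U^{\rm b}=0$ says that the spherical Hessian of $\varphi(r\,\cdot)$ is a multiple of the metric. So $\varphi(r\,\cdot)$ contains only spherical harmonics of degrees $0$ and $1$, and
\begin{equation*}
U=u_0(r)\Hh+\sum_{i=1}^3\Big(u_i(r)\,\omega_i\Hh+w_i(r)\,r\partial_i\Hh\Big).
\end{equation*}
By reflection symmetry, these four summands are orthogonal for $\mathcal Q$. By \eqref{ground}, the first contributes at least $2\int h^2u_0^2\,dx$. Integration over the sphere shows that each of the others contributes $\frac{4\pi}3$ times
\begin{equation*}
\int_0^\infty\Big(r^2u'^2+6r^2w'^2+\big(8+r^2(3h^2-1)\big)u^2+(36-6r^2\Lambda)w^2-24uw\Big)dr .
\end{equation*}
By \eqref{ode}, the pair $(h',h/r)$, which corresponds to $\partial_iH$, solves the associated Euler-Lagrange system. Writing $u=h'\tilde u$ and $w=h\tilde w/r$, the integral becomes
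\begin{equation*}
\int_0^\infty\Big(r^2h'^2\tilde u'^2+6h^2\tilde w'^2+\frac{12hh'}r(\tilde u-\tilde w)^2\Big)dr .
\end{equation*}
These computations are exact for coefficients compactly supported in $(0,\infty)$. In general they give lower bounds, by cutting off with \eqref{hardy} and applying Fatou's lemma. Hence $u_0=0$, and for each $i$ the functions $\tilde u_i$ and $\tilde w_i$ equal the same constant.
\end{proof}

\section{Blowing down and linearizing}\label{sblow}

We return to $0\leq\eps\leq\frac1{10}$. For $Q=H+V$ set
\begin{equation*}
g(V)=|\nabla V|^2+M|\Cu V|^2+(|Q|^2-h^2)^2+KD(Q).
\end{equation*}
Given constants $\delta>0$ and $R_1\geq7$, we define the core radius
\begin{equation*}
\rho(V)=\inf\left\lbrace\rho\geq R_1\colon\int_{\Sp}|V(r\omega)|^2d\omega\leq\delta\text{ for all }r\geq\rho\right\rbrace .
\end{equation*}
It is finite by \eqref{hardy}. The next lemma shows that no energy can be gained outside the core.

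\begin{lemma}\label{exterior}
There are universal $\delta,R_1,c_1>0$ such that, for all $V\in\mathcal X$ and $\rho\geq\rho(V)$,
\begin{gather}
\int_{r>\rho}i(V)\geq c_1\int_{r>\rho}g(V),\label{e1}\\
c_1\int_{\R^3}g(V)\leq I(Q)+C\int_{B_\rho}\frac{|V|^2}{1+r^2},\label{e2}\\
\frac{c_1}2\int_{\R^3}g(V)\leq I(Q)+C\rho .\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
First let $V=\omega\otimes\tau+\tau\otimes\omega$ on $\Sp$, with $\tau$ a tangent field. Then $|V|^2=2|\tau|^2$ and $|\nabla_\omega V|^2=2|\nabla\tau|^2+10|\tau|^2$, where $\nabla\tau$ is the covariant derivative. Tangent fields on $\Sp$ satisfy $\int|\nabla\tau|^2\geq\int|\tau|^2$, so $\int|\nabla_\omega V|^2\geq6\int|V|^2$. Arguing by contradiction with Rellich's theorem, we deduce that for every $V\in W^{1,2}(\Sp;\mathcal S)$,
\begin{equation}\label{sphere}
\int_{\Sp}|\nabla_\omega V|^2\geq\Big(6-\frac1{32}\Big)\int_{\Sp}|V|^2-C\Big(\int_{\Sp}|V-V^{\rm t}|\Big)^2 .
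\end{equation}

Let $G=(|Q|^2-h^2)^2+D(Q)$. Where $h\geq\frac12$ we claim that
\begin{equation*}
|V-V^{\rm t}|\leq C\big(\sqrt G+|V|^2\big).
\end{equation*}
It suffices to check this for small $V$. For the component along $\Hh$, use $2hV:\Hh=|Q|^2-h^2-|V|^2$. For $V^{\rm b}$, use \eqref{D} and the fact that the two lower eigenvalues of $Q$ differ by $\sqrt2|V^{\rm b}|+O(|V|^2)$.

If $\delta$ is small, then on every sphere of radius $r\geq\rho(V)$ inequality \eqref{sphere} gives
\begin{equation*}
\int_{\Sp}|\nabla_\omega V|^2\geq\Big(6-\frac1{16}\Big)\int_{\Sp}|V|^2-C\int_{\Sp}G .
\end{equation*}
Choose $R_1$ so that $r^2\Lambda\leq6+\frac1{32}$ and $C\leq r^2/10$ for $r\geq R_1$. Then
\begin{equation*}
\int_{\Sp}|\nabla_\omega V|^2-r^2\Lambda|V|^2\geq\int_{\Sp}\frac1{200}|\nabla_\omega V|^2-\frac18|V|^2-\frac{r^2}{10}G .
\end{equation*}
We integrate in $r$. The second term on the right is absorbed by \eqref{hardy}, and the third by \eqref{N} and $K\geq1$. This proves \eqref{e1}.

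In $B_\rho$ we have $i(V)\geq c_1g(V)-C|V|^2/(1+r^2)$, which gives \eqref{e2}. Finally $|V|^2\leq2\big||Q|^2-h^2\big|+4$, so Young's inequality turns \eqref{e2} into \eqref{e3}.
\end{proof}

By \eqref{hardy} and the compactness of traces, for every $a>0$,
\begin{equation}\label{weak}
V_j\rightharpoonup0\text{ in }\mathcal X\quad\Longrightarrow\quad\sup_{r\geq a}\int_{\Sp}|V_j(r\omega)|^2d\omega\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{stability}]
Suppose the theorem is false. Then there are $\eps_j\to0$, $M_j,K_j\to\infty$ and maps $Q_j$ such that, with $H_j=H_{\eps_j}$,
\begin{equation}\label{contra}
I_j(Q_j)<\frac1j\int_{\R^3}|\nabla Q_j(\cdot+z)-\nabla H_j|^2\qquad\text{for all }z\in\R^3 .
\end{equation}
By Lemma~\ref{renorm}, this property is invariant under translations of $Q_j$. We may thus assume that $V_j=Q_j-H_j$ satisfies
\begin{equation}\label{center}
\rho_j:=\rho(V_j)\leq2\inf_z\rho\big(Q_j(\cdot+z)-H_j\big).
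\end{equation}
By \eqref{e3} and \eqref{contra}, $\int g_j(V_j)\leq C\rho_j$ for large $j$. We pass to subsequences without further mention.

\smallskip
{\it Step 1: the core is bounded.} Suppose $\rho_j\to\infty$. The blown-down maps $V_j(\rho_j\,\cdot)$ are bounded in $\mathcal X$. Their symmetric curls tend to $0$ in $L^2$, and their rescaled potential terms have integral $O(\rho_j^{-2})$. So $Q_j(\rho_j\,\cdot)$ converges in $L^2_{\rm loc}$ to a uniaxial map of unit norm in $\Hh+\mathcal X=H_0+\mathcal X$, with zero symmetric curl. By Proposition~\ref{limit}(ii), the limit is $\Hh(\cdot-\zeta)$ for some $\zeta$.

Let $V_j'=Q_j(\cdot+\rho_j\zeta)-H_j$. By \eqref{p3} the maps $V'_j(\rho_j\,\cdot)$ are bounded in $\mathcal X$, and they converge weakly to $0$. By \eqref{weak}, $\rho(V_j')\leq\rho_j/4$ for large $j$. This contradicts \eqref{center}.

\smallskip
{\it Step 2: convergence to a hedgehog.} Now $\int g_j(V_j)$ is bounded. So $V_j\rightharpoonup V$ in $\mathcal X$, and $Q=H_0+V\in\mathcal U$. For $\rho\geq\sup\rho_j$, \eqref{e1} and \eqref{contra} give $\int_{B_\rho}i_j(V_j)\leq o(1)$. By \eqref{N} and lower semicontinuity, $\int_{B_\rho}i(V)\leq0$, where $i$ is the density for $\eps=0$. Hence $I(Q)\leq0$. By Proposition~\ref{limit}(i), $Q=H_0(\cdot-\zeta)$ for some $\zeta$.

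The functions
\begin{equation*}
z\longmapsto\int_{B_1}\big(Q_j(\cdot+z)-H_j\big):\nabla H_0\in\R^3
\end{equation*}
converge locally uniformly. Their limit vanishes at $\zeta$, with invertible differential $\big(\int_{B_1}\partial_iH_0:\partial_lH_0\big)_{i,l}$. By degree theory they have zeros $\zeta_j\to\zeta$. After translating $Q_j$ by $\zeta_j$, we have
\begin{equation}\label{orth}
V_j\rightharpoonup0\text{ in }\mathcal X,\qquad\int_{B_1}V_j:\nabla H_0=0 .
\end{equation}

\smallskip
{\it Step 3: linearization.} By \eqref{weak}, $\rho(V_j)=R_1$ for large $j$. Let $t_j=\|V_j\|_{L^2(B_{R_1})}$, so that $t_j\to0$. By \eqref{e2} and \eqref{contra},
\begin{equation}\label{small}
\int_{\R^3}g_j(V_j)\leq Ct_j^2 .
\end{equation}
Since \eqref{contra} is strict, $V_j\neq0$, and so $t_j>0$. The maps $V_j/t_j$ converge weakly in $\mathcal X$, in $L^2_{\rm loc}$ and a.e. to some $U$ with $\|U\|_{L^2(B_{R_1})}=1$.

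Since $M_j\to\infty$, \eqref{small} gives $\Cu U=0$. By \eqref{D}, $t_j^{-2}D(Q_j)\to9h_0^4|U^{\rm b}|^2$ a.e. Since $K_j\to\infty$, Fatou's lemma gives $U^{\rm b}=0$.

For $\rho\geq R_1$, \eqref{e1}, \eqref{contra} and \eqref{small} show that $t_j^{-2}\int_{B_\rho}i_j(V_j)\leq o(1)$. Also $(|Q_j|^2-h_j^2)/t_j\to2H_0:U$ a.e. Using \eqref{N} and lower semicontinuity, and then letting $\rho\to\infty$, we get $\mathcal Q(U)\leq0$. Lemma~\ref{linear} and \eqref{orth} now force $U=0$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{melting} and~\ref{entire}}\label{sproof}

Define $\kappa_0$ by the condition $M=2M_0$, and take $T$ so low that $\eps\leq\eps_0$ and $K\geq K_0$. Let $I_0$ denote the functional $I$ with $M$ replaced by $M_0$. We first claim that, for a universal $c_2>0$,
\begin{equation}\label{poincare}
I_0(H+V)\geq\frac{c_2}R\int|\nabla V|^2\qquad\text{for all }R\geq7,\ V\in W^{1,2}_0(B_R;\mathcal S).
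\end{equation}

Fix $z\in\R^3$ and let $U=H+V-H(\cdot-z)$. For $r\geq2(R+|z|)$ we have $V=0$, and \eqref{angle} gives $|\omega\times z|\leq Cr|U|$. By \eqref{hardy},
\begin{equation*}
\frac{|z|^2}{R+|z|}\leq C\|\nabla U\|_2^2 .
\end{equation*}
Together with \eqref{p3} this yields
\begin{equation*}
\|\nabla V\|_2^2\leq2\|\nabla U\|_2^2+\frac{C|z|^2}{1+|z|}\leq CR\|\nabla U\|_2^2 .
\end{equation*}
Since $z$ is arbitrary, \eqref{poincare} follows from Theorem~\ref{stability}. As $I\geq I_0$, Theorem~\ref{entire} is proved.

We turn to Theorem~\ref{melting}. After rescaling, $\Omega=B_R$ and the boundary value is $\Hh$. Since $L\leq L_1$, we have $R\to\infty$ as $T\to-\infty$, uniformly in $\kappa$. It is enough to treat all $R$ larger than a universal constant.

Let $a=1/h(R)$, so that $1<a\leq1+CR^{-2}$. Since $\Lambda(au)\leq a^2\Lambda(u)$ for $u\geq0$, the function $a\,h(ar)$ is a supersolution of \eqref{ode}. It is at least $1$ at $r=R$, and it is at most $a^3h$ because $rk\leq2$. We apply the method of sub- and supersolutions to the equation for $h/r^2$, which is a regular radial equation in dimension seven. It gives a solution $h_R=\theta h$ of \eqref{ode} with $h_R(R)=1$ and $1\leq\theta\leq a^3$. The ratio satisfies
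\begin{equation*}
(r^2h^2\theta')'=r^2h^2\theta\,\big(\Lambda(h)-\Lambda(h_R)\big),\qquad|\Lambda(h)-\Lambda(h_R)|\leq CR^{-2}.
\end{equation*}
Integrating from the origin for $r\leq8$, and interpolating on unit intervals for $r\geq7$, we obtain
\begin{equation}\label{theta}
0\leq\theta-1\leq CR^{-2},\qquad|\theta'|\leq CR^{-2}.
\end{equation}

Let $H_R=h_R\Hh$. Every admissible map can be written as $Q=\theta(H+V)=H_R+\theta V$ with $V\in W^{1,2}_0(B_R;\mathcal S)$. The difference $E(Q;B_R)-E(H_R;B_R)$ is the integral of \eqref{i}, with $h$ and $V$ replaced by $h_R$ and $\theta V$. We compare it term by term with $I_0(H+V)$.

Identity \eqref{ground} also holds for $h_R$. Its right-hand integrand for $(h_R,\theta V)$ is $\theta^2$ times that for $(h,V)$. Hence
\begin{equation*}
\int|\nabla(\theta V)|^2-\Lambda(h_R)|\theta V|^2\geq\int|\nabla V|^2-\Lambda(h)|V|^2-6(\theta^2-1)\frac{|V|^2}{r^2}.
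\end{equation*}
Since $M\geq2M_0$,
\begin{equation*}
\frac M2|\Cu(\theta V)|^2\geq\frac{M_0}2|\Cu V|^2-CM_0|\theta'|^2|V|^2 .
\end{equation*}
By homogeneity $D(Q)\geq D(H+V)$. Using homogeneity again, together with \eqref{N},
\begin{equation*}
N(Q,h_R)\geq\theta^3N(H+V,h)\geq N(H+V,h)-(\theta^3-1)|V|^2\mathbf 1_{B_7}.
\end{equation*}
By \eqref{theta} and \eqref{hardy}, each error term has integral at most $CR^{-2}\int|\nabla V|^2$. With \eqref{poincare} we conclude that
\begin{equation*}
E(Q;B_R)-E(H_R;B_R)\geq\Big(\frac{c_2}R-\frac C{R^2}\Big)\int|\nabla V|^2 .
\end{equation*}
For large $R$ the right side is positive unless $V=0$. So $H_R$ is the unique minimizer, and Theorem~\ref{melting} is proved.\qed

We close with some remarks on what is left open. The constants $\kappa_0$ and $T_0$ come from a compactness argument and are not explicit. Both hypotheses, on $\kappa$ and on $d$, are used to reach the class $\mathcal U$, and we do not know whether either one alone suffices. By \cite{CL} they cannot both be dropped. In particular, we do not decide whether the hedgehog is minimizing for the one-constant quartic energy near the nematic-isotropic transition.

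Finally, the hedgehog does not depend on $M$ or $K$, while $I(Q)$ is nondecreasing in both. For fixed $\eps$, the set of pairs $(M,K)$ for which the hedgehog is minimizing is therefore stable under increasing either parameter. For small $\eps$ this set is nonempty by Theorem~\ref{stability}, and it does not contain $(0,0)$ by the instability result of \cite{INSZ2}. It would be interesting to locate its boundary.

\end{document}
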